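\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The exact fluctuation tradeoff for stochastic burst networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that cross-regulation cannot make every component of a reaction network quieter than its unregulated counterpart. Anderson recently proved this for geometric bursts, through a linear inequality among the stationary Fano factors, and gave a nongeometric counterexample. We determine the exact tradeoff for all burst laws with finite second moment. To each burst law $K$ we attach a function $\Psi_K$, defined by a one-species variational problem. Components with burst laws $K_i$ and lifetimes $\tau_i$ can be held below Fano factors $u_i$, in a network whose other components are all at or below the Poisson level, if and only if $\sum_i\Psi_{K_i}(u_i)/\tau_i>0$. For geometric bursts with means $\kappa_i$ we deduce $\sum_i\tau_i^{-1}\min\{1,\log(F_{X_i}/\kappa_i)\}\ge0$, which strictly strengthens the linear inequality. For arbitrary bursts this holds with $\kappa_i$ replaced by $1$, so no network is sub-Poissonian in every component. Finally, we show that the original conjecture holds for a given list of burst laws and lifetimes if and only if every burst law is geometric, and that it can fail by an arbitrarily large factor.
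\end{abstract}

\maketitle

Molecules that are made and destroyed at random fluctuate in number. Feedback can reduce the fluctuations of one species, but the species that carry the feedback are random as well. This leads to a basic design question: \textit{which combinations of noise levels can a network achieve when its wiring and its rate functions may be chosen freely?}

We study this question in the model of Ref.~\cite{yan}. The copy number $X_i$ of component $i$ changes through the events
\begin{equation}
\begin{split}
X_i&\longrightarrow X_i-1\quad\text{at rate }X_i/\tau_i,\\
X_i&\longrightarrow X_i+K_i\quad\text{at rate }f_i(X_{-i}).
\end{split}
\label{eq:model}
\end{equation}
Here $\tau_i$ is a lifetime, $K_i$ is a random burst size, and $X_{-i}$ lists the other components. Noise is measured by the stationary Fano factor $F_{X_i}=\Var(X_i)/\E[X_i]$. When $f_i$ is constant, $F_{X_i}$ equals the baseline $B_i=B(K_i)$, where
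\[
B(K):=\frac{\E[K^2]+\E[K]}{2\E[K]}.
\]
For the geometric bursts that arise in gene expression \cite{ss}, $B_i$ is the mean burst size $\kappa_i$.

Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that if one component lies below its baseline, then another lies above its own \cite{yan}. For $K_i\equiv1$, Ripsman, Kell, and Hilfinger derived this from a balance of stationary information flows \cite{rkh}, and Anderson made the derivation rigorous \cite{a1}. Anderson then treated geometric bursts \cite{a2}, proving
\begin{equation}
\sum_{i}\frac1{\tau_i}\Bigl(\frac{F_{X_i}}{\kappa_i}-1\Bigr)\ge0 .
\label{eq:linear}
\end{equation}
He also disproved the general conjecture with a two-component example whose burst sizes lie in $\{1,2\}$.

These results leave two questions open. The first, raised in Ref.~\cite{a2}, is whether any tradeoff survives for nongeometric bursts. The second is what the best tradeoff is; already for unit births, Ref.~\cite{rkh} observes that the linear bound appears to be loose.

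Our main result, Theorem~\ref{thm:exact}, addresses both. It gives a necessary and sufficient condition for prescribed noise levels to be attainable when additional quiet components may be used. Theorem~\ref{thm:explicit} extracts an explicit logarithmic inequality that improves \eqref{eq:linear}. Theorem~\ref{thm:dichotomy} shows that the original conjecture characterizes the geometric law.

\emph{Model and assumptions.---}
Throughout, burst sizes take values in $\{1,2,\dots\}$ and have finite second moments. We write $\kappa=\E[K]$, $p_k=\Prob(K=k)$, and $T_k=\Prob(K\ge k)$. A law is \emph{geometric} if $p_k=p(1-p)^{k-1}$ with $p\in(0,1]$; equivalently, $p_k=T_k/\kappa$ for all $k$. This includes $K\equiv1$. A network \eqref{eq:model} is \emph{admissible} if it satisfies the standing hypotheses of Ref.~\cite{a2}, recalled as Assumption~\ref{ass} in the Supplemental Material. These hold whenever the $f_i$ are bounded above and bounded away from zero, as they are in every network that we construct.

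\emph{The exact tradeoff.---}
The answer is expressed through a single species that is allowed to regulate itself. Let $\M$ be the set of eventually constant functions $m:\Z_{\ge0}\to(0,\infty)$. For $m\in\M$, consider the chain that jumps from $n$ to $n+K$ at rate $m(n)$ and from $n$ to $n-1$ at rate $n$. Let $Z$ have its stationary law, take $K$ independent of $Z$, and set
\begin{align}
F_K(m)&:=\frac{\Var(Z)}{\E[Z]},\notag\\
\Phi_K(m)&:=\E\Bigl[m(Z)\log\frac{m(Z+K)}{m(Z)}\Bigr].
\label{eq:Phi}
\end{align}
For $u>0$, define
\begin{equation}
\Psi_K(u):=\sup\{\Phi_K(m):m\in\M,\ F_K(m)<u\}.
\label{eq:Psi}
\end{equation}
This function is nondecreasing, and it is finite by Theorem~\ref{thm:explicit}.

\begin{theorem}[Exact tradeoff]
\label{thm:exact}
Fix $N\ge1$ components with burst laws $K_i$ and lifetimes $\tau_i$, and fix $u_1,\dots,u_N>0$. The following are equivalent.

\textup{(i)} The numbers $u_i$ satisfy
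\begin{equation}
\sum_{i=1}^N\frac{\Psi_{K_i}(u_i)}{\tau_i}>0 .
\label{eq:exact}
\end{equation}

\textup{(ii)} Some admissible network contains these $N$ components, has $F_{X_i}<u_i$ for $i\le N$, and has Fano factor at most $1$ in each of its other components, if there are any.

\textup{(iii)} For every $\delta>0$ and every pair of burst laws, there is a network as in \textup{(ii)} with exactly two other components, which have these burst laws and Fano factors below $\delta$.
\end{theorem}

In particular, every admissible network satisfies \eqref{eq:exact} for all $u_i>F_{X_i}$. When lifetimes may also be chosen, the theorem identifies the correct replacement for the baseline $B(K)$. Define
\[
F_*(K):=\inf\{u>0:\Psi_K(u)>0\}.
\]

\begin{corollary}[Optimal noise floor]
\label{cor:floor}
Every admissible network has a component with $F_{X_i}\ge F_*(K_i)$. Conversely, let $N\ge3$ and $u_1,\dots,u_N>0$, with $u_k>F_*(K_k)$ for at least one $k$. Then lifetimes and rates can be chosen so that $F_{X_i}<u_i$ for all $i$.
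\end{corollary}

Thus, among networks of any size $N\ge3$ with common burst law $K$, the infimum of $\max_iF_{X_i}$ is exactly $F_*(K)$.

\emph{Explicit bounds.---}
Put $\kappa^\circ=\kappa$ if $K$ is geometric, and $\kappa^\circ=1$ otherwise.

\begin{theorem}[Logarithmic tradeoff]
\label{thm:explicit}
For every burst law and every $u>0$,
\begin{equation}
1-\frac{B(K)}{u}\le\Psi_K(u)\le\min\Bigl\{1,\log\frac{u}{\kappa^\circ}\Bigr\}.
\label{eq:sandwich}
\end{equation}
Consequently, every admissible network satisfies
\begin{equation}
\sum_i\frac1{\tau_i}\min\Bigl\{1,\log\frac{F_{X_i}}{\kappa_i^\circ}\Bigr\}\ge0 .
\label{eq:log}
\end{equation}
\end{theorem}

Since $\log x<x-1$ for $x\ne1$, this strictly strengthens \eqref{eq:linear}. For example, take two geometric components with equal lifetimes, and let $x$ and $y$ be their ratios $F_{X_i}/\kappa_i$. Then \eqref{eq:linear} gives $x+y\ge2$, while \eqref{eq:log} gives $xy\ge1$ and $x,y\ge1/e$. In general,
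\[
F_{X_i}\ge\kappa_i^\circ\exp\Bigl(-\sum_{j\ne i}\frac{\tau_i}{\tau_j}\Bigr),
\]
however noisy the other components are. Inequality \eqref{eq:log} also shows that, whatever the burst laws, a sub-Poissonian component forces a super-Poissonian one.

\emph{Proof mechanism.---}
The necessity of \eqref{eq:exact} rests on the information-flow method of Refs.~\cite{rkh,a1,a2}, which builds on Refs.~\cite{he,h}. Those papers show that the flows sum to zero and bound each flow by an expression of the form \eqref{eq:Phi}. They then estimate this expression linearly. We keep it, and obtain \eqref{eq:log} from a sharper elementary inequality and a comparison with unit births.

The main new step is the converse. Two long-lived, abundant helper species form a fast oscillator whose orbit has a shape that depends on $X$. Component $i$ is produced only while the oscillator crosses a narrow angular window. The shape is chosen so that the resulting effective production rate is $m_i(X_i)/\tau_i$, although $f_i$ does not depend on $X_i$. A burst from $n$ to $n+k$ then multiplies the area of the orbit by approximately $m_i(n)/m_i(n+k)$, while degradation barely changes it. The logarithm of the area therefore drifts at rate $-\sum_i\Phi_{K_i}(m_i)/\tau_i$. Under \eqref{eq:exact} this drift can be made negative, so the oscillation shrinks and the helpers are quiet.

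Averaging over fast orbits and corrected test functions are classical tools \cite{fw,ek}. Fast sensors are familiar from autonomous Maxwell demons \cite{he}, and protocols that saturate an information bound for a different control problem appear in Ref.~\cite{leighton}. Here the controller must itself obey \eqref{eq:model} and have small fluctuations.

\emph{Nongeometric bursts.---}
Theorem~\ref{thm:explicit} gives $1\le F_*(K)\le B(K)$, with $F_*(K)=B(K)$ for geometric laws. No other law attains the upper bound, and neither helpers nor a separation of lifetimes is needed to see this.

\begin{theorem}[The conjecture characterizes geometric bursts]
\label{thm:dichotomy}
Fix $N\ge2$, burst laws $K_i$, and lifetimes $\tau_i$. If at least one $K_i$ is not geometric, then some admissible network on these $N$ components has $F_{X_i}<B_i$ for every $i$. Hence the conjecture of Ref.~\cite{yan} holds for these data if and only if every $K_i$ is geometric. Moreover, $F_*(K)=B(K)$ if and only if $K$ is geometric.
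\end{theorem}

The gap can be as large as the bound $F_*\ge1$ permits.

\begin{proposition}
\label{prop:gap}
For each $\beta>0$ there is a sequence of two-point burst laws along which $B(K)\to1+\beta$ and $F_*(K)\to1$.
\end{proposition}

By Corollary~\ref{cor:floor}, there is therefore no constant $c>0$ such that every network has a component with $F_{X_i}\ge cB_i$.

\emph{Discussion.---}
A tradeoff exists for every burst law. Once two quiet helpers are allowed, the balance of information flows is the only obstruction to noise suppression. The resulting floor equals the constant-rate baseline exactly for geometric bursts.

Several questions remain. We have no closed form for $\Psi_K$. For geometric bursts, the two sides of \eqref{eq:sandwich} agree to first order at $u=\kappa$, and it would be interesting to know whether the lower bound is exact for $u\ge\kappa$. We also do not determine the attainable region for fixed lifetimes without helpers, or the optimal floor for $N=2$. Finally, our construction uses large copy numbers and sharply varying rates. Limits on these resources may lead to stronger tradeoffs.

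\clearpage
\onecolumngrid
\section*{Supplemental Material: Proofs and Details}
\setcounter{secnumdepth}{2}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{proposition}{0}\renewcommand{\theproposition}{S\arabic{proposition}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theassumption}{S\arabic{assumption}}

Section~\ref{S1} proves the necessity of \eqref{eq:exact}, Theorem~\ref{thm:explicit}, and Proposition~\ref{prop:gap}. Section~\ref{S2} constructs the networks that complete Theorem~\ref{thm:exact} and Corollary~\ref{cor:floor}. Section~\ref{S3} proves Theorem~\ref{thm:dichotomy}. We drop the subscript $K$ when the burst law is clear.

\section{Proof of the impossibility bounds}
\label{S1}

\subsection{Standing assumptions and known identities}

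\begin{assumption}[Admissibility]
\label{ass}
The chain is irreducible and has a stationary law $\pi$ with finite second moments. Each $\E_\pi[f_i]$ lies in $(0,\infty)$. The total jump rate out of $x$ is at most a constant multiple of $1+|x|$.
\end{assumption}

Write $x=(n,v)$ with $n=x_i$ and $v=x_{-i}$. Let $\pi_i$ be the law of $X_i$, and let $\pi^i_n$ be the law of $X_{-i}$ given $X_i=n$. We use four facts from Ref.~\cite{a2}, with the numbering of that paper.

\begin{enumerate}
\item[(K1)] (Theorem S1.) Assumption~\ref{ass} holds if each $f_i$ is bounded above and bounded away from zero.

\item[(K2)] (Lemma S1.) Let a chain with rates $q$ and generator $L$ have a full-support stationary law $\pi$ and a finite mean jump rate. Then $\E_\pi[L\varphi]=0$ whenever $\sum_{x,y}\pi(x)q(x,y)|\varphi(y)-\varphi(x)|<\infty$. For all test functions below, this condition follows from finiteness of second moments.

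\item[(K3)] (Lemma S4.) In an admissible network, the law $\pi_i$ and the function $m(n)=\tau_i\E_\pi[f_i\mid X_i=n]$ satisfy the cut balance
\begin{equation}
n\pi_i(n)=\sum_{j=0}^{n-1}\pi_i(j)m(j)T_{n-j},\qquad n\ge1 .
\label{cut}
\end{equation}

\item[(K4)] (Lemmas S5 and S7.) In an admissible network, the series
\[
I_i^+=\sum_{n,v,k}\pi(n,v)f_i(v)\Prob(K_i=k)\log\frac{\pi^i_{n+k}(v)}{\pi^i_n(v)},
\qquad
I_i^-=-\sum_{n\ge1}\frac{n\pi_i(n)}{\tau_i}D_{\mathrm{KL}}(\pi_n^i\|\pi^i_{n-1})
\]
converge absolutely, and $\sum_i(I_i^++I_i^-)=0$.
\end{enumerate}

\subsection{Reduction to one species}

Call a probability law on $\Z_{\ge0}$ and a function $m\ge0$ a \emph{balanced pair} if they satisfy \eqref{cut}. That recursion determines the law from $m$. For $m\in\M$, the one-species chain has bounded production rate, so it is positive recurrent. Its stationary law is balanced with $m$, by (K2) applied to $\one_{\{\cdot\,\ge n\}}$.

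Let $Z$ have the law of a balanced pair. Since $\sum_kT_k=\kappa$ and $\sum_kkT_k=\kappa B$, summing \eqref{cut} against $1$ and against $n$ gives
\begin{equation}
\E[Z]=\kappa\E[m(Z)],\qquad
\E[Z^2]=\kappa\E[Zm(Z)]+B\,\E[Z],\qquad
\frac{\Var(Z)}{\E[Z]}=B+\frac{\Cov(m(Z),Z)}{\E[m(Z)]}.
\label{mom}
\end{equation}

\begin{lemma}[Stability]
\label{stab}
Let $(\pi^k,m^k)$ be balanced pairs with uniformly bounded $m^k$. Then the laws $\pi^k$ have bounded second moments. If $\pi^k\to\pi$ and $\pi^km^k\to\pi m$ pointwise, and $\pi(0)<1$, then $(\pi,m)$ is balanced and the Fano factors converge.
\end{lemma}

\begin{proof}
The first two identities in \eqref{mom} bound the second moments. Equation \eqref{cut} is a finite sum and passes to the limit. By uniform integrability, so do $\E[Z]$, $\E[m(Z)]$, and $\E[Zm(Z)]$. Now use the third identity.
\end{proof}

\begin{lemma}[Truncation]
\label{trunc}
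For each component $i$ of an admissible network there are $m^R\in\M$ such that $F(m^R)\to F_{X_i}$ and $\liminf_{R\to\infty}\Phi(m^R)\ge\tau_iI_i^+$.
\end{lemma}

\begin{proof}
Let $m$ be as in (K3). It is positive and finite because $\pi$ has full support. Put $m^R=m$ on $[0,R]$ and $m^R=1$ beyond. By \eqref{cut}, a multiple $w^R$ of the stationary law for $m^R$ agrees with $\pi_i$ on $[0,R]$. For $n>R$, the same identity gives
\[
nw^R(n)\le n\pi_i(n)+\sum_{R<j<n}w^R(j)T_{n-j}.
\]
Hence the finite sum $S_R=\sum_{n>R}nw^R(n)$ satisfies $S_R\le\sum_{n>R}n\pi_i(n)+\kappa S_R/R$, so $S_R\to0$. Thus the total mass of $w^R$ tends to $1$, and \eqref{mom} gives $F(m^R)\to F_{X_i}$.

Next,
\[
\Phi(m^R)\sum_nw^R(n)=\sum_{n+k\le R}\pi_i(n)m(n)p_k\log\frac{m(n+k)}{m(n)}-\sum_{n\le R}\pi_i(n)m(n)T_{R+1-n}\log m(n).
\]
As in Refs.~\cite{rkh,a2}, the log-sum inequality shows that the $(n,k)$ term of the first sum is at least the $(n,k)$ term of $\tau_iI_i^+$. By absolute convergence, the first sum has lower limit at least $\tau_iI_i^+$. Also, $m(\log m)_+\le m^2$ and $\E[m(X_i)^2]\le\tau_i^2\E[f_i^2]<\infty$. By dominated convergence, the second sum has upper limit at most $0$.
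\end{proof}

\subsection{Upper bounds for one species}

\begin{lemma}[An elementary inequality]
\label{elem}
Let $\xi\ge0$ and $\phi>0$ be random variables with mean $1$. Suppose $\Var(\xi)=v<\infty$ and $\Cov(\xi,\phi)=(1-y)v$ with $y\ge1/e$. Then $\E[(\xi-\phi)\log\phi]\le-vy\log y$.
\end{lemma}

\begin{proof}
Put $w=\xi-1\ge-1$. Since $\E[w(\xi-\phi)]=yv$, it suffices to prove the pointwise bound
\begin{equation}
(\xi-\phi)\log\phi\le yw^2-(1+\log y)\,w(\xi-\phi).
\label{point}
\end{equation}
If $w=0$, the left side is nonpositive and the right side is zero. Otherwise put $t=(\xi-\phi)/w$, so that $\phi=1+(1-t)w$. After division by $w^2$, \eqref{point} reads
\[
t\,\frac{\log(1+(1-t)w)}{w}\le y-(1+\log y)t .
\]
If $t\le0$, the left side is nonpositive and the right side is positive. If $t>0$, concavity of the logarithm shows that the quotient is nonincreasing in $w$, so it is at most its value $-\log t$ at $w=-1$. Finally, $-t\log t\le y-(1+\log y)t$, because the right side is the tangent line at $t=y$.
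\end{proof}

\begin{lemma}
\label{upper}
For every $m\in\M$, we have $\Phi(m)<1$ and $\Phi(m)\le\log(F(m)/\kappa^\circ)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $Z$, and write $F=F(m)$. Define
\[
a=\pi m,\qquad a^+(n)=\sum_kp_ka(n-k),\qquad \tilde a(n)=(n+1)\pi(n+1),
\]
with $a=0$ at negative arguments. Then
\begin{equation}
\Phi(m)=\sum_n(a^+-a)(n)\log m(n),\qquad (a^+-a)(n)=n\pi(n)-\tilde a(n),
\label{flux}
\end{equation}
where the second identity is the stationary master equation.

All sums below converge absolutely. Indeed, \eqref{cut} and \eqref{flux} show that $a$, $a^+$, and $\tilde a$ are $O((1+n)\pi(n))$. Since $\tilde a\ge a$ and $m$ is bounded below, $\log a$ and $\log\tilde a$ are $O(1+|\log\pi(n)|)$. Moreover, $\sum_n(1+n)\pi(n)|\log\pi(n)|<\infty$; to see this, split the sum according to whether $\pi(n)\ge e^{-n}$ and use $\E[Z^2]<\infty$.

Writing $\log m=\log a-\log\pi$ and using $\log t\le t-1$, we obtain
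\[
\Phi(m)=\sum_{n,k}p_ka(n)\log\frac{a(n+k)}{a(n)}+\sum_{n\ge1}n\pi(n)\log\frac{\pi(n-1)}{\pi(n)}\le-a(0)+1<1 .
\]
We may therefore assume $F\le e\kappa^\circ$.

Suppose that $K$ is geometric. Then \eqref{cut} gives $a^+(n)=n\pi(n)/\kappa$. Put $\mu=\E[m(Z)]$, $\xi=Z/(\kappa\mu)$, and $\phi=m(Z)/\mu$. Then $\Phi(m)=\mu\E[(\xi-\phi)\log\phi]$. By \eqref{mom}, Lemma~\ref{elem} applies with $v=F/(\kappa\mu)$ and $y=\kappa/F$. It gives $\Phi(m)\le\log(F/\kappa)$.

For general $K$, we compare with the unit-birth rate $\tilde m=\tilde a/\pi$. Put $c(n)=\sum_kp_k\sum_{j=0}^{k-2}a(n-j)$. By \eqref{cut},
\[
\tilde a(n)=c(n)+\sum_kp_ka(n+1-k),\qquad \tilde a(n+1)=c(n)+\sum_kp_ka(n+1).
\]
The log-sum inequality, with $c(n)$ paired with itself, gives
\[
\tilde a(n)\log\frac{\tilde a(n)}{\tilde a(n+1)}\le\sum_kp_ka(n+1-k)\log\frac{a(n+1-k)}{a(n+1)}.
\]
Summing over $n$ and using \eqref{flux} yields $\sum(a^+-a)\log a\le\sum(a^+-a)\log\tilde a$. Therefore
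\[
\Phi(m)\le\sum_n(a^+-a)(n)\log\tilde m(n)=\E\bigl[(Z-\tilde m(Z))\log\tilde m(Z)\bigr].
\]
Now $\E[\tilde m(Z)]=\E[Z]$ and $\E[Z\tilde m(Z)]=\E[Z(Z-1)]$. Apply Lemma~\ref{elem} with $\xi=Z/\E[Z]$, $\phi=\tilde m(Z)/\E[Z]$, $v=F/\E[Z]$, and $y=1/F$. This gives $\Phi(m)\le\log F$.
\end{proof}

\subsection{Large copy numbers and proof of Proposition~\ref{prop:gap}}

Fix $b<1$. Let $R\to\infty$ through the integers, and put $W=R^{2/3}$. The burst law may depend on $R$, provided that $\E[K^2]$ stays bounded. Let $g=g_R$ be odd and constant for large arguments, with a Lipschitz constant independent of $R$. Assume that
\[
\sup|g|=o(R),\qquad g(t)=bt\ \text{ for }|t|\le W,\qquad tg(t)\le b_+t^2\ \text{ for all }t.
\]
Set $m(n)=(R+g(n-R))/\kappa$, $U=Z-R$, and $r(t)=t-g(t)$. Note that $\E[Z]=R+o(R)$ by \eqref{mom}.

\begin{lemma}
\label{large}
We have $\E[Ur(U)]=BR+o(R)$ and $\Phi(m)\to b$. If $W'\ge W$ and $\E[K^2;K>W'/4]\to0$, then $\E[U^2;|U|>W']=o(R)$.
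\end{lemma}

\begin{proof}
For $\varphi$ with Lipschitz derivative, (K2) reads
\begin{equation}
\E[\varphi'(U)r(U)]=\E\bigl[m(Z)\{\varphi(U+K)-\varphi(U)-K\varphi'(U)\}\bigr]+\E\bigl[Z\{\varphi(U-1)-\varphi(U)+\varphi'(U)\}\bigr].
\label{taylor}
\end{equation}
Taking $\varphi(t)=t^2$ gives $\E[Ur(U)]=B\,\E[Z]$. Since $tr(t)\ge(1-b_+)t^2$, it follows that $\E[U^2]=O(R)$ and $\Prob(|U|>W/4)\to0$. Next,
\[
m(n)\log\frac{m(n+k)}{m(n)}=m(n+k)-m(n)+O(k^2/R).
\]
The increment of $m$ is $O(k)$, and it equals $bk/\kappa$ when $|n-R|\le W/2$ and $k\le W/2$. Hence $\Phi(m)\to b$.

Finally, take $\varphi(t)=(|t|-W'/2)_+^2$. The left side of \eqref{taylor} is at least $(1-b_+)\E[U^2;|U|>W']$. The terms in braces are at most $K^2$ and $1$, and they vanish unless $|U|>W'/4$ or $K>W'/4$. So the right side is $o(R)$.
\end{proof}

For a fixed burst law, take $g$ constant on $[W,\infty)$ and $W'=W$. Since $(1-b)\E[U^2;|U|\le W]\le\E[Ur(U)]$, Lemma~\ref{large} gives $\limsup F(m)\le B/(1-b)$. As $b<1$ is arbitrary,
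\begin{equation}
\Psi_K(u)\ge1-B/u\qquad\text{for all }u>0 .
\label{lower}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $M=\lceil R^{3/4}\rceil$. Take $K=M$ with probability $2\beta/M^2$, and $K=1$ otherwise. Then $\kappa\to1$ and $B\to1+\beta$. Fix $b\in(0,1/2)$ and $\Lambda\ge1$, and put $W'=R^{5/6}$. Let $g$ have slope $-\Lambda$ on $[W,W']$ and be constant on $[W',\infty)$.

We bound $\E[U^2]$ in three ranges. The range $|U|>W'$ contributes $o(R)$ by Lemma~\ref{large}. For $4W\le|t|\le W'$ we have $tr(t)\ge\Lambda t^2/2$, so this range contributes at most $2BR/\Lambda+o(R)$.

For the central range, let $\varphi(t)=t^2$ on $[-4W,4W]$, extended linearly with continuous derivative. The left side of \eqref{taylor} is at least $2(1-b)\E[U^2;|U|\le4W]$. On the right, unit bursts and deaths contribute at most $2R+o(R)$. Bursts of size $M$ contribute $O(R\,M^{-2}\,WM)=o(R)$.

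Altogether, $\limsup F(m)\le(1-b)^{-1}+2(1+\beta)/\Lambda$, while $\Phi(m)\to b>0$. Letting $b\downarrow0$ and $\Lambda\to\infty$ gives $\limsup F_*(K)\le1$. Lemma~\ref{upper} gives $F_*(K)\ge1$.
\end{proof}

\subsection{Necessity and proof of Theorem~\ref{thm:explicit}}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:exact}]
Every $I_i^-$ is nonpositive. Suppose first that all of them vanish. Then each $X_i$ is independent of $X_{-i}$, so $F_{X_i}=B_i$ by \eqref{mom}. Thus $u_i>B_i$, and \eqref{lower} gives \eqref{eq:exact}.

Otherwise, (K4) shows that the sum of $I_i^+$ over all components is strictly positive. For each additional component $j$, Lemmas~\ref{trunc} and \ref{upper} give $\tau_jI_j^+\le\log F_{X_j}\le0$. For $i\le N$, Lemma~\ref{trunc} gives $\tau_iI_i^+\le\Psi_{K_i}(u_i)$. Hence \eqref{eq:exact} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
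Lemma~\ref{upper} and \eqref{lower} give \eqref{eq:sandwich}. For \eqref{eq:log}, apply the implication just proved to all components of the network and let $u_i\downarrow F_{X_i}$.
\end{proof}

\section{Networks that attain the tradeoff}
\label{S2}

\begin{proposition}
\label{build}
Let $m_1,\dots,m_N\in\M$ satisfy $\theta:=\sum_i\Phi_{K_i}(m_i)/\tau_i>0$. For any burst laws $K_1',K_2'$ and any $\delta>0$, there is an admissible network $(X_1,\dots,X_N,Y_1,Y_2)$ with the following properties. Each $X_i$ has burst law $K_i$, lifetime $\tau_i$, and $|F_{X_i}-F_{K_i}(m_i)|<\delta$. Each $Y_j$ has burst law $K'_j$ and $F_{Y_j}<\delta$.
\end{proposition}

\subsection{A corrector and a backup rate}

The oscillator will produce the rates $m_i$ while its amplitude is small. At large amplitude it will switch to backup rates $\hat m_i$, which allow us to control second moments. The next lemma provides one corrector $\chi$ that works in both regimes and in their overlap.

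\begin{lemma}
\label{corr}
Let $m\in\M$ and $\eta>0$. There are $\hat m\in\M$ and $\chi:\Z_{\ge0}\to\mathbb R$ such that $\hat m$ and $\hat m/m$ are nondecreasing, $d(n):=\chi(n)-\chi(n-1)=O(1/n)$, and the following holds. Put $d(0)=0$ and
\[
Q_r(n):=r(n)\,\E\Bigl[\chi(n+K)-\chi(n)-\log\frac{r(n+K)}{r(n)}\Bigr].
\]
Then, for all $n\ge0$ and all $\alpha_1,\alpha_2\in[0,1]$ with $\max(\alpha_1,\alpha_2)=1$,
\begin{equation}
\alpha_1Q_m(n)+\alpha_2Q_{\hat m}(n)-nd(n)\le-\Phi(m)+2\eta .
\label{corrineq}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi(m)$, and note that $\E[\chi(n+K)-\chi(n)]=\sum_jT_jd(n+j)$. We first solve
\begin{equation}
Q_m(n)-nd(n)=-\Phi,\qquad n\ge0 .
\label{poisson}
\end{equation}
For large $n$ this reads $d(n)=n^{-1}\bigl(\Phi+m(\infty)\sum_jT_jd(n+j)\bigr)$. On a sufficiently distant half-line, the right side is a contraction on bounded sequences. Its fixed point satisfies $nd(n)\to\Phi$. Backward recursion extends it to a solution for all $n\ge1$. By \eqref{cut}, the stationary mean of the left side of \eqref{poisson} is $-\Phi$. So the equation also holds at $n=0$.

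By Lemma~\ref{upper}, we can choose $c$ with $\max(\Phi,0)<c<1$. Choose $n_1\ge1$ so that, for $n\ge n_1$, the function $m$ is constant and $\Phi-\eta\le nd(n)\le c$. Let $\lambda=1+\sup_{n\ge1}\bigl(|d(n)|+|\log(m(n)/m(n-1))|\bigr)$. For an integer $n_2>n_1$, define $\hat m$ by
\[
\hat m(0)=1+|\Phi|+\sup_n|nd(n)|,\qquad
\log\frac{\hat m(n)}{\hat m(n-1)}=
\begin{cases}\lambda,&1\le n\le n_1,\\ c/n,&n_1<n\le n_2,\\ 0,&n>n_2.\end{cases}
\]
Then $\hat m$ and $\hat m/m$ are nondecreasing, and $\hat m\le\hat m(0)e^{\lambda n_1}n_2^c$. On the three ranges above, $d(n)-\log(\hat m(n)/\hat m(n-1))$ is at most $-1$, $0$, and $1/n_2$, respectively. Hence
\[
Q_{\hat m}(n)\le-\hat m(0)\one_{\{n<n_1\}}+\hat m(0)e^{\lambda n_1}\kappa\,n_2^{c-1}.
\]
Choose $n_2$ so that the last term is at most $\eta$. Then $Q_{\hat m}(n)\le\eta$ and $Q_{\hat m}(n)-nd(n)\le-\Phi+2\eta$ for all $n$. With \eqref{poisson}, this proves \eqref{corrineq} for $(\alpha_1,\alpha_2)=(1,0)$, $(1,1)$, and $(0,1)$. The other cases are convex combinations of these.
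\end{proof}

Apply the lemma to each $m_i$, with $\eta$ so small that $\sum_i2\eta/\tau_i\le\theta/4$. Set
\[
r_{i1}=m_i,\qquad r_{i2}=\hat m_i,\qquad s_j(x)=\prod_{i=1}^Nr_{ij}(x_i),\qquad \chi(x)=\sum_{i=1}^N\chi_i(x_i).
\]
The functions $s_1,s_2$ take finitely many values. There is an $n_0$ such that a death in coordinate $i$ changes neither of them when $x_i>n_0$.

\subsection{The network}

The network has three parameters $\varepsilon$, $\tau$, and $D$. We let $D\to\infty$ first, then $\tau\to\infty$, and finally $\varepsilon\to0$. Put
\[
A=D^{1/8},\qquad R=\tau^{1/4},\qquad \gamma=\tau^{-2}.
\]
Positive constants $c,C$ may depend on $\varepsilon$, but not on $\tau$ or $D$. The constant $C_0$ and the constants in $O(\varepsilon)$ depend on none of the three parameters. The notation $o(1)$ refers to $D\to\infty$.

Both helpers have lifetime $\tau$. We describe their state by $z_j=(Y_j-D\tau)/\sqrt D$, and write $\vartheta$ for the polar angle of $z=(z_1,z_2)$. Define
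\[
H_x(z)=\sum_{j=1}^2c_j(x,z_j)z_j^2,\qquad
c_j(x,t)=\begin{cases}1,&t\le0,\\ 1/(\varepsilon^2s_j(x)),&t>0.\end{cases}
\]
Let $H^A_x$ be obtained by replacing $z_j^2$ with $2A|z_j|-A^2$ when $|z_j|>A$. Both functions have Lipschitz gradients, and $c|z|^2\le H_x(z)\le C|z|^2$. With $\kappa_j'=\E[K_j']$, the helpers are produced at rates
\begin{equation}
f'_1=\frac{D+A\sqrt D\,\partial_2H^A_x(z)}{\kappa_1'},\qquad
f'_2=\frac{D-A\sqrt D\,\partial_1H^A_x(z)}{\kappa_2'} .
\label{helper}
\end{equation}
The rate $f_j'$ does not depend on $Y_j$. Since $|\nabla H^A|\le CA$, it equals $(1+o(1))D/\kappa_j'$ uniformly in the state.

Choose $\Gamma=\Gamma(\varepsilon)\ge1$ so that $|z|\le\Gamma|z'|$ whenever $H_x(z)=H_x(z')$. Choose continuous functions $\zeta_1,\zeta_2:[0,\infty)\to[0,1]$ with
\[
\zeta_1=1\text{ on }[0,\Gamma R],\quad \zeta_1=0\text{ on }[2\Gamma R,\infty),\qquad
\zeta_2=0\text{ on }[0,R/2],\quad \zeta_2=1\text{ on }[R,\infty).
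\]
On each level curve of $H_x$, at least one of $\zeta_1(|z|)$ and $\zeta_2(|z|)$ is identically $1$.

Let $w_j(\vartheta)$ be a continuous probability density on the circle, bounded by $1/\gamma$ and supported within angle $\gamma$ of the positive $z_j$-axis. We call its support \emph{window $j$}. Let $q$ be the length of a quarter of the unit circle. The production rate of $X_i$ is
\begin{equation}
f_i=\frac1D+\one_{\{|z|\le A\}}f_i^\infty,\qquad
f_i^\infty=\frac{q}{\varepsilon^2\tau_i}\sum_{j=1}^2\zeta_j(|z|)\,w_j(\vartheta)\,\frac{r_{ij}(x_i)}{s_j(x)},
\label{rates}
\end{equation}
with $f_i^\infty=0$ at $z=0$. The factor $r_{ij}(x_i)$ cancels, so $f_i$ does not depend on $x_i$. For large $D$, the network is admissible by (K1).

Let $L^X$ be the part of the generator that moves $x$. For $\varphi(x,z)$ with locally Lipschitz gradient in $z$,
\begin{equation}
L\varphi=L^X\varphi+A\bigl(\partial_2H^A\,\partial_1\varphi-\partial_1H^A\,\partial_2\varphi\bigr)-\frac1\tau z\cdot\nabla\varphi+\mathcal R\varphi .
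\label{gen}
\end{equation}
We call the middle two terms \emph{rotation} and \emph{decay}. Rotation vanishes if $\varphi$ depends on $z$ only through $H^A_x(z)$. The term $\mathcal R\varphi$ collects the first-order Taylor remainders of the helper jumps, weighted by their rates. In coordinate $z_j$, these jumps are $K_j'/\sqrt D$ at rate $f_j'$ and $-1/\sqrt D$ at rate $D+\sqrt D z_j/\tau$. Thus
\begin{equation}
\sup_{z,j}|\partial_j^2\varphi(x,z)|\le M(x)\quad\Longrightarrow\quad|\mathcal R\varphi|\le CM(x)\bigl(1+|z|/\sqrt D\bigr).
\label{rem}
\end{equation}
Bounds on second derivatives are understood almost everywhere on each coordinate line. We will also use that $\E[K_j'^2;K_j'>t\sqrt D]=o(1)$ for every fixed $t>0$.

\subsection{Averages over orbits}

Put $\varrho_x(\vartheta)=H_x(\cos\vartheta,\sin\vartheta)^{-1/2}$. For a function $\varphi(x,z)$, let $\overline\varphi(x,h)$ be its average over the curve $\{H_x=h\}$, with angular density proportional to $\varrho_x^2$. The curve $\{H_x=1\}$ consists of four quarter ellipses, so
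\[
\int\varrho_x^2\,d\vartheta=q\bigl(1+\varepsilon\sqrt{s_1(x)}\bigr)\bigl(1+\varepsilon\sqrt{s_2(x)}\bigr)=q\,(1+O(\varepsilon)).
\]
The quadrant $\{z_1,z_2\le0\}$ has weight $1-O(\varepsilon)$. Define
\[
\alpha_j(x,h)=\int\zeta_j\bigl(\sqrt h\,\varrho_x(\vartheta)\bigr)w_j(\vartheta)\,d\vartheta .
\]
These numbers lie in $[0,1]$, and $\max(\alpha_1,\alpha_2)=1$. Finally, for $z\ne0$, let $\Delta=L^X(\log H+\chi)$, computed with the rates $f_i^\infty$.

\begin{lemma}
\label{avg}
If $\varepsilon$ is small and then $\tau$ is large, the following hold uniformly in $x$ and $h>0$:
\[
\tau_i\overline{f_i^\infty}=\alpha_1m_i(x_i)+\alpha_2\hat m_i(x_i)+O(\varepsilon),\qquad \overline\Delta\le-\theta/2 .
\]
\end{lemma}

\begin{proof}
On the positive $z_j$-axis,
\[
\varrho_x^2=\varepsilon^2s_j(x),\qquad \log\frac{H_{x+ke_i}(z)}{H_x(z)}=-\log\frac{r_{ij}(x_i+k)}{r_{ij}(x_i)} .
\]
Only finitely many functions $H_x$ occur. For large $\tau$, the first identity therefore holds throughout window $j$ up to a factor $1+O(\varepsilon)$, and the second up to an additive $O(\varepsilon)$. This gives the formula for $\overline{f_i^\infty}$. It also shows that bursts of $X_i$ contribute $\tau_i^{-1}(\alpha_1Q_{m_i}+\alpha_2Q_{\hat m_i})(x_i)+O(\varepsilon)$ to $\overline\Delta$.

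Deaths of $X_i$ contribute $-x_id_i(x_i)/\tau_i$ through $\chi$. They change $\log H$ by at most $C_0$, and only if $x_i\le n_0$ and $z$ lies outside the quadrant $\{z_1,z_2\le0\}$. This contributes $O(\varepsilon)$. Now \eqref{corrineq} gives $\overline\Delta\le-3\theta/4+O(\varepsilon)$.
\end{proof}

\subsection{A second-moment bound}

\begin{lemma}
\label{second}
For fixed large $\tau$ and all large $D$, the stationary law satisfies
\[
\frac{\E[|z|^2]}{\tau}\le C\Bigl(\frac{R^2}{\tau}+\Prob(|z|\ge R)\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $V=s_2(x)H^A_x(z)$. Its coefficients are $s_2$, $s_2/(\varepsilon^2s_1)$, and $1/\varepsilon^2$, so $V$ is nondecreasing in each $x_i$. Also, $V$ is comparable to $\min(|z|^2,A|z|)$, and
\[
z\cdot\nabla V\ge V,\qquad|\nabla V|^2\le C\min(V,A^2).
\]
Choose $V_0=CR^2$ so that $V\le V_0$ for all $x$ whenever $|z|\le2\Gamma R$. Take $\varphi=\Theta(V)$, where
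\[
\Theta(0)=0,\qquad\Theta'(v)=\min\{1,(v/V_0-1)_+\}+(v-V_0)_+/A^2 .
\]
Then $0\le\varphi\le C|z|^2$. We estimate the terms of \eqref{gen}.

Rotation vanishes. If $V\ge2V_0$, then $\Theta'(V)V\ge V+V^2/(2A^2)\ge c|z|^2$. Otherwise $|z|^2\le CR^2$, once $D$ is large. Hence decay is at most $-(c|z|^2-CR^2)/\tau$.

Deaths of $X_i$ do not increase $\varphi$. Bursts from window $1$ occur only where $\varphi=0$ for every $x$. In window $2$ we have $z_2>0$, so only the $z_1$ term of $V$ depends on $x$. There $|z_1|\le\gamma|z|$ and $|z|\le A$, so a burst increases $\varphi$ by at most $C\gamma^2|z|^2$. Such bursts have rate at most $C/\gamma$. Including the rates $1/D$, we get
\[
L^X\varphi\le(C\gamma+o(1))|z|^2 .
\]

Finally, $\Theta''(V)|\nabla V|^2\le C$, and $\partial_j^2V=0$ when $|z_j|>A$. Hence $|\partial_j^2\varphi|\le C(1+|z_{3-j}|/A)$, a bound that is unchanged by jumps of $z_j$. Moreover, $\varphi=0$ on $\{|z|\le2R\}$. Therefore
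\[
\mathcal R\varphi\le C\Bigl(1+\frac{|z|}A\Bigr)\Bigl(1+\frac{|z|}{\sqrt D}\Bigr)\bigl(\one_{\{|z|\ge R\}}+o(1)\bigr)\le C\one_{\{|z|\ge R\}}+o(1)(1+|z|^2).
\]
Add these bounds and use $\E[L\varphi]=0$. Since $\gamma=\tau^{-2}$, decay absorbs the other quadratic terms.
\end{proof}

\subsection{The limiting law}

Fix $\varepsilon$ and $\tau$ as in Lemmas~\ref{avg} and \ref{second}. By Lemmas~\ref{stab} and \ref{second}, the stationary second moments of $(X,z)$ are bounded as $D\to\infty$. From now on, pass to a subsequence along which the stationary laws converge weakly to a law $\Pi$.

\begin{lemma}
\label{angle}
We have $\Pi(z=0)=0$. Under $\Pi$, the conditional density of $\vartheta$ given $X$ and $H_X(z)$ is proportional to $\varrho_X^2$.
\end{lemma}

\begin{proof}
Let $G_0$ be smooth, with $G_0(t)=t$ on $[0,1]$ and $G_0$ constant on $[2,\infty)$. For $\eta>0$, take $\varphi=\eta G_0(H/\eta)$. For large $D$ we may replace $H$ by $H^A$ here, so rotation vanishes. Decay and $L^X\varphi$ are $O(\eta)$, with a constant that may depend on $\tau$. The derivatives $\partial_j^2\varphi$ are bounded in absolute value by $C$, are at least $c$ on $\{H<\eta\}$, and vanish on $\{H>2\eta\}$. Helper jumps of $z$ that exceed any fixed size contribute $o(1)$ to $\mathcal R\varphi$. Letting $D\to\infty$ in $\E[L\varphi]=0$ gives
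\[
c\,\Pi(H<\eta/2)\le O(\eta)+C\,\Pi(\eta/2\le H\le3\eta).
\]
The right side tends to $0$ as $\eta\downarrow0$. This proves the first claim.

Next take $\varphi=\one_{\{x=x_0\}}G(H)\psi(\vartheta)$, with $G\in C_c^\infty(0,\infty)$ and $\psi$ smooth and periodic. We have
\[
\partial_2H\,\partial_1\vartheta-\partial_1H\,\partial_2\vartheta=-\frac{z\cdot\nabla H}{|z|^2}=-2\varrho_x^{-2}.
\]
All terms of \eqref{gen} other than rotation are $O(1+|z|)$, uniformly in $D$. Dividing $\E[L\varphi]=0$ by $A$ and passing to the limit gives
\[
\E_\Pi\bigl[\one_{\{X=x_0\}}G(H)\psi'(\vartheta)\varrho_X(\vartheta)^{-2}\bigr]=0 .
\]
So, after weighting by $\varrho_X^{-2}$, the conditional law of the angle is uniform.
\end{proof}

The rates $f_i^\infty$ are bounded, and continuous away from $z=0$. By Lemma~\ref{angle}, $\E[f_i;X_i=n]\to\E_\Pi[f_i^\infty;X_i=n]$ for every $n$. Lemma~\ref{stab} then shows that the law of $X_i$ under $\Pi$ is balanced with
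\[
m_i^\Pi(n):=\tau_i\E_\Pi[f_i^\infty\mid X_i=n],
\]
and that $F_{X_i}$ converges to the Fano factor of this law. The law is not concentrated at $0$, since $\overline{f_i^\infty}$ is bounded below. Lemmas~\ref{avg} and \ref{angle} give $m_i^\Pi\le C_0$. Hence $\E_\Pi[|X|]\le C_0$ by \eqref{mom}.

\begin{lemma}
\label{tail}
For $t\ge e^2$, we have $\Pi(H\ge t)\le C/\log t$, with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
Let $t_1\ge1$ and $t_2>2t_1$. Choose a smooth function $g:\mathbb R\to[0,1]$ that equals $1$ on $[2t_1,t_2]$, is supported in $[t_1,t_2+t_1]$, and satisfies $|g'|,|g''|\le C/t_1$. Write $\ell=\log H_x(z)$, and take
\[
\varphi=\int_{-\infty}^{\ell}g(s)\,ds+g(\ell)\chi(x).
\]
This function is zero near $z=0$ and constant for large $|z|$. For large $D$, it depends on $z$ only through $H^A$, so rotation vanishes.

Since $|\chi(x)|\le C(1+|x|)$, decay equals $-2(g+g'\chi)/\tau\le C(1+|x|)/t_1$. Also, $|\partial_j^2\varphi|\le Ce^{-t_1}(1+|x|)$. So \eqref{rem} gives $\limsup_D\E[|\mathcal R\varphi|]\le Ce^{-t_1}$.

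A jump $x\to x'$ changes $\ell$ to some $\ell'$ with $|\ell'-\ell|\le C_0$. It changes $\varphi$ by
\[
g(\ell)\bigl[\ell'-\ell+\chi(x')-\chi(x)\bigr]
\]
plus an error of size at most $C|\ell'-\ell|(1+|x'|)/t_1$. Deaths with $\ell'\ne\ell$ have bounded rate. Therefore, with the rates $f_i^\infty$,
\[
L^X\varphi\le g(\ell)\Delta+\frac C{t_1}(1+|x|)\Bigl(1+\sum_if_i^\infty\Bigr).
\]
With these rates, $L^X\varphi$ is continuous in $z$ and grows at most linearly in $x$, uniformly in $z$. For large $D$, using the rates $f_i$ instead changes it by $o(1)(1+|x|)$. We may therefore pass to the limit in $\E[L\varphi]=0$. Averaging over the angle with Lemmas~\ref{avg} and \ref{angle}, and using $\E_\Pi[|X|]\le C_0$, we obtain
\[
0\le-\frac\theta2\,\Pi(2t_1\le\ell\le t_2)+\frac C{t_1}.
\]
Let $t_2\to\infty$ and put $2t_1=\log t$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:floor}}

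\begin{proof}[Proof of Proposition~\ref{build}]
By \eqref{mom} and \eqref{helper}, $\E[Y_j]=(1+o(1))D\tau$. Also, $\Var(Y_j)\le D\,\E[|z|^2]$. Lemmas~\ref{second} and \ref{tail} give, along our subsequence,
\begin{equation}
\limsup_{D\to\infty}F_{Y_j}\le C\Bigl(\tau^{-1/2}+\frac1{\log\tau}\Bigr).
\label{quiet}
\end{equation}
On every level curve that meets $\{|z|\le R/(2\Gamma)\}$, we have $(\alpha_1,\alpha_2)=(1,0)$. Lemmas~\ref{avg}, \ref{angle}, and \ref{tail} therefore give
\begin{equation}
\E_\Pi\bigl[|m_i^\Pi(X_i)-m_i(X_i)|\bigr]\le C_0\varepsilon+\frac C{\log\tau}.
\label{close}
\end{equation}
Let $\varepsilon\to0$, and choose $\tau=\tau(\varepsilon)$ so large that the right sides of \eqref{quiet} and \eqref{close} tend to $0$. Since $m_i^\Pi\le C_0$, the laws of $X_i$ under $\Pi$ are tight. By \eqref{close}, each of their limit points is balanced with $m_i$, and so is the stationary law for $m_i$. By Lemma~\ref{stab}, their Fano factors tend to $F_{K_i}(m_i)$. It remains to fix a small $\varepsilon$ and then take $D$ large in the corresponding subsequence.
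\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Under (i), there are $m_i\in\M$ with $F_{K_i}(m_i)<u_i$ and $\sum_i\Phi_{K_i}(m_i)/\tau_i>0$. Proposition~\ref{build} then gives (iii). Clearly (iii) implies (ii), and (ii)$\Rightarrow$(i) was proved in Section~\ref{S1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:floor}]
Suppose $F_{X_i}<F_*(K_i)$ for all $i$, and choose each $u_i$ strictly between these two numbers. Then every $\Psi_{K_i}(u_i)\le0$, which contradicts Theorem~\ref{thm:exact}.

For the converse, $\Psi_{K_k}(u_k)>0$. Set aside two indices other than $k$ as helpers. The values $\Psi_{K_i}(u_i)$ of the remaining components are finite, so their sum in \eqref{eq:exact} is positive when $\tau_k$ is small enough. Now apply (iii), with $\delta$ smaller than the targets of the two helpers.
\end{proof}

\section{Counterexamples for every nongeometric burst law}
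\label{S3}

We perturb the network in which all production rates equal $1$. In that network, let $L_i$ be the generator of component $i$, let $\nu_i$ be its stationary law, and let $\langle\cdot\rangle$ denote expectation under the product law. Put
\[
\ell_i(n)=n-\kappa_i\tau_i,\qquad\mathcal D_iw(n)=\E[w(n+K_i)]-w(n).
\]
Then $\langle\ell_i\rangle=0$, $L_i\ell_i=-\ell_i/\tau_i$, and $\mathcal D_i\ell_i=\kappa_i$. We may assume that $K_1$ is not geometric.

\begin{lemma}
\label{pair}
For each $j\ge2$ there are eventually constant functions $u_j(x_j)$ and $v_j(x_1)$ with mean zero, such that $g_j=(\tau_1^{-1}-L_j)u_j$ and $h_j=(\tau_j^{-1}-L_1)v_j$ satisfy
\begin{equation}
\kappa_1\langle g_ju_j\rangle+\langle h_j\ell_1\rangle\langle\mathcal D_ju_j\rangle<0,\qquad
\kappa_j\langle h_jv_j\rangle+\langle g_j\ell_j\rangle\langle\mathcal D_1v_j\rangle<0 .
\label{neg}
\end{equation}
\end{lemma}

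\begin{proof}
For $a>0$ and a mean-zero function $w(x_i)$ with bounded increments, define
\[
\rho_{i,a}(w)=\frac{\langle\ell_i\,(a-L_i)w\rangle\,\langle\mathcal D_iw\rangle}{\kappa_i\langle w\,(a-L_i)w\rangle}.
\]
At $w=\ell_i$, all three averages are positive and $\rho_{i,a}=1$. The derivative at $\ell_i$ in a direction $w$ is
\[
\frac{\langle\mathcal D_iw\rangle}{\kappa_i}-\frac{\langle\ell_iw\rangle}{\langle\ell_i^2\rangle},
\]
because the terms containing $\langle\ell_i(a-L_i)w\rangle$ cancel.

Suppose that, for $i=1$, this derivative vanishes in every direction $w=\one_{\{n\}}-\nu_1(n)$. With $p$ and $T$ denoting the law and tail of $K_1$, this says
\[
\frac{(\nu_1*p)(n)-\nu_1(n)}{\kappa_1}=\frac{\nu_1(n)(n-\kappa_1\tau_1)}{\langle\ell_1^2\rangle},\qquad n\ge0 .
\]
The case $n=0$ gives $\langle\ell_1^2\rangle=\kappa_1^2\tau_1$. Hence, by \eqref{cut},
\[
(\nu_1*p)(n)=\frac{n\nu_1(n)}{\kappa_1\tau_1}=\frac{(\nu_1*T)(n)}{\kappa_1}.
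\]
Since $\nu_1(0)>0$, it follows that $p=T/\kappa_1$. Then $K_1$ is geometric, a contradiction.

Thus a small perturbation $v$ of $\ell_1$ has $\rho_{1,1/\tau_j}(v)>1$, with all three averages still positive. With $u=\ell_j$, we get
\begin{equation}
\rho_{1,1/\tau_j}(v)\,\rho_{j,1/\tau_1}(u)>1 .
\label{prod}
\end{equation}
Now replace $u$ and $v$ by $u(\cdot\wedge M)$ and $v(\cdot\wedge M)$, recentered. These functions and their images under the generators are $O(1+n)$, uniformly in $M$. By dominated convergence, \eqref{prod} and the positivity of all six averages persist for large $M$.

Set $v_j=v$ and $u_j=-tu$ with $t>0$. The left sides of \eqref{neg} become $t^2P-tQ$ and $P'-tQ'$, where $P,Q,P',Q'>0$. The ratio $QQ'/(PP')$ is the left side of \eqref{prod}. So we can choose $t$ with $P'/Q'<t<Q/P$, and both expressions are then negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
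The functions $g_j$ and $h_j$ of Lemma~\ref{pair} are bounded and have mean zero. For small $\delta>0$, set
\[
f_1=1+\delta\sum_{j\ge2}g_j(x_j),\qquad f_j=1+\delta h_j(x_1)\quad(j\ge2).
\]
This network is admissible by (K1). Its stationary second moments are bounded as $\delta\downarrow0$, and every limit point of its stationary law solves the stationary equations for $\delta=0$. Hence the expectations of functions of at most linear growth converge to their values under the product law.

Applying the generator to $\ell_1(x_1)u_j(x_j)$ gives
\[
-\ell_1g_j+\delta\kappa_1u_j\sum_{k\ge2}g_k+\delta\,\ell_1h_j\,\mathcal D_ju_j .
\]
This has stationary mean zero. Under the product law, $\langle u_jg_k\rangle=0$ for $k\ne j$. Also, \eqref{mom} gives $\E[\ell_1]=\delta\kappa_1\tau_1\sum_k\E[g_k]=o(\delta)$. Therefore
\[
\Cov(g_j(X_j),X_1)=\delta\bigl(\kappa_1\langle g_ju_j\rangle+\langle h_j\ell_1\rangle\langle\mathcal D_ju_j\rangle\bigr)+o(\delta).
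\]
Similarly, applying the generator to $\ell_j(x_j)v_j(x_1)$ gives
\[
-\ell_jh_j+\delta\kappa_jv_jh_j+\delta\,\ell_j\,\mathcal D_1v_j\sum_{k\ge2}g_k ,
\]
and hence
\[
\Cov(h_j(X_1),X_j)=\delta\bigl(\kappa_j\langle h_jv_j\rangle+\langle g_j\ell_j\rangle\langle\mathcal D_1v_j\rangle\bigr)+o(\delta).
\]
By \eqref{neg}, $\Cov(f_i,X_i)<0$ for every $i$ when $\delta$ is small. By \eqref{mom}, $F_{X_i}<B_i$ for every $i$.

If all burst laws are geometric, the conjecture holds by Ref.~\cite{a2}, or by \eqref{eq:log}. For geometric $K$, \eqref{eq:sandwich} gives $F_*(K)=B(K)$. For nongeometric $K$, the construction above with $N=2$ and $K_1=K_2=K$, together with Corollary~\ref{cor:floor}, gives $F_*(K)<B(K)$.
\end{proof}

\end{document}
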